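\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Erw}{\mathbb{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{Null recurrence and transience of the transposition rule\\ on an infinite list}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a probability distribution $(p_n)_{n\ge1}$ with positive terms, let the items of an infinite list be requested independently according to this distribution, and let each requested item change places with the one in front of it. The resulting Markov chain is known as the transposition rule or McCabe library. We prove that it is recurrent if, and only if, $\sum_{n\ge1}p_n/(T_{n-1}T_nZ_n)=\infty$, where $T_n=\sum_{k>n}p_k$ and $Z_n$ is the permanent of $(p_a^{a-i})_{1\le a,i\le n}$. Neither monotonicity nor regularity of $(p_n)_{n\ge 1}$ is assumed. This is the counterpart of Letac's 1974 criterion for the move-to-front rule. It follows from an estimate, sharp up to absolute constants, for the expected number of returns up to any given time. For geometric request probabilities we identify the critical ratio and show that the chain is null recurrent there.
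\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(\xi_k)_{k\ge1}$ be independent random variables with $\Prob(\xi_k=n)=p_n>0$ for all $n\in\N=\{1,2,\ldots\}$. We call $\xi_k$ the $k$th \emph{request} and $p_n$ the \emph{weight} of item $n$. A \emph{list} is a permutation $\sigma$ of $\N$ which moves only finitely many points, $\sigma(i)$ being the item in position $i$. Denote by $\fS$ the set of all lists and by $\fS_n$ the set of those which fix every $i>n$. For $j\ge2$, let $\sigma^j$ be obtained from $\sigma$ by exchanging the items in positions $j-1$ and $j$. The \emph{transposition rule} is the irreducible Markov chain $(X_k)_{k\ge0}$ on $\fS$ defined by $X_0=\id$ and
\begin{equation}\label{chain}
X_k\ :=\ \begin{cases}X_{k-1}^{\,j},&\text{if }\xi_k=X_{k-1}(j)\text{ for some }j\ge2,\\ X_{k-1},&\text{if }\xi_k=X_{k-1}(1).\end{cases}
\end{equation}
It is one of the two classical self-organizing lists, both of which appear in the work of McCabe \cite{McCabe}. The other one is the \emph{move-to-front rule}, or Tsetlin library, in which the requested item is taken to position $1$.

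The chain \eqref{chain} is reversible with respect to the measure
\begin{equation}\label{pi}
\pi(\sigma)\ :=\ \prod_{i\ge1}p_{\sigma(i)}^{\,\sigma(i)-i}\ =\ \prod_{a<b:\ b\text{ precedes }a\text{ in }\sigma}\frac{p_b}{p_a},
\end{equation}
because $\pi(\sigma^j)=\pi(\sigma)p_{\sigma(j)}/p_{\sigma(j-1)}$. Put
$$ T_n\ :=\ \sum_{k>n}p_k\quad(n\ge0)\qquad\text{and}\qquad Z_n\ :=\ \pi(\fS_n)\ =\ \operatorname{per}\big(p_a^{\,a-i}\big)_{1\le a,i\le n}\quad(n\ge1). $$
Thus $1/Z_n$ is the stationary probability of the initial order when only the first $n$ items are present.

The classification of infinite libraries as transient, null recurrent or positive recurrent was begun by Letac \cite{Letac74}. He carried it out for the move-to-front rule, which is recurrent if, and only if,
\begin{equation}\label{MTF}
\sum_{n\ge1}\ \prod_{i=1}^n\frac{p_i}{T_i}\ =\ \infty.
\end{equation}
Under that rule the list is ordered by the times of the most recent requests. Reading the requests backwards, one finds that the series \eqref{MTF} is exactly the expected number of returns to $\id$. The theory was extended to other rules by Letac \cite{Letac78} and Dies \cite{Dies81,Dies83}, and in particular the transposition rule is known to be positive recurrent if, and only if,
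\begin{equation}\label{posrec}
\sum_{n\ge1}\frac{p_{n+1}}{p_n}\ <\ \infty.
\end{equation}

If \eqref{posrec} fails, it remains to decide between null recurrence and transience. The position of an item under \eqref{chain} depends on the whole history of the requests, so the backward reading is of no help, and we know of no earlier necessary and sufficient condition.\footnote{The monographs \cite{Letac78,Dies83} were not at our disposal, and the attributions to them are made from memory. No proof below relies on them.} We give one here. By Theorem \ref{main2}, the chain $(X_k)_{k\ge0}$ is recurrent if, and only if,
\begin{equation}\label{criterion}
\sum_{n\ge1}\frac{p_n}{T_{n-1}T_nZ_n}\ =\ \infty.
\end{equation}
More precisely, Theorem \ref{main1} determines the expected number of returns up to any time $N$ within factors that depend neither on $N$ nor on the weights. For $p_n=(1-q)q^{n-1}$, it follows that the chain is null recurrent if $q\le q_c$ and transient if $q>q_c$, where $0.56<q_c<0.62$. The corresponding threshold in \eqref{MTF} is $1/2$.

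The sufficiency of \eqref{criterion} is elementary, and the work lies in its necessity. Series of a similar shape govern certain random walks on increasing unions of finite groups, see Lawler \cite{Lawler} and Brofferio and Woess \cite{BW}. In Lawler's shuffle, a single step randomizes a whole group $\fS_n$. Here a step moves only two items, the rates are spread over infinitely many scales, and the initial order need not be related to the order of the weights. An exact criterion requires estimates which lose no unbounded factor in spite of this.

Other work on the transposition rule is mostly concerned with the search cost, see Rivest \cite{Rivest}, Gamarnik and Mom\v{c}ilovi\'c \cite{GM} and, recently, Coester \cite{Coester} and Mizgerd \cite{Mizgerd}. Of direct relevance to us is the proof of Fill's spectral gap conjecture \cite{Fill} by Greaves and Zhu \cite{GZ}. We use their projection method in Section \ref{sec:finite}; see also Remark \ref{rem:GZ}.

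Section \ref{sec:background} collects standard facts on reversible chains, and Section \ref{sec:results} contains the results. Sections \ref{sec:finite}, \ref{sec:ladder} and \ref{sec:sum} provide a Poincar\'e inequality, an expansion estimate and two summation lemmata. These are combined in Section \ref{sec:proofs}. Geometric weights are treated in Section \ref{sec:geom}.

\section{Theoretical background}\label{sec:background}

Throughout, $C$ denotes a finite absolute constant whose value may change from one occurrence to the next. It is convenient to let the requests arrive at the epochs of a Poisson process of rate one. Let $P_t$ be the transition function of the resulting continuous-time chain, and put
$$ U_N\ :=\ \sum_{k=0}^{N-1}\Prob(X_k=\id)\qquad\text{and}\qquad G(s)\ :=\ \int_0^\infty e^{-st}P_t(\id,\id)\,{\rm d}t $$
for $N\in\N$ and $s>0$.

\begin{Lemma}\label{lem:UG}
For all $N\in\N$, we have $e^{-1}U_N\le G(1/N)\le2U_N$.
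\end{Lemma}

\begin{proof}
We have $G(s)=\sum_{k\ge0}(1+s)^{-k-1}\Prob(X_k=\id)$ and $2\le(1+1/N)^N\le e$. This gives the first inequality. By the strong Markov property, the expected number of visits to $\id$ at any $N$ consecutive times is at most $U_N$, which gives the second.
\end{proof}

We regard $\fS$ as a graph in which the edge $\{\sigma,\sigma^j\}$ has \emph{conductance} $\pi(\sigma)p_{\sigma(j)}$. By reversibility, this is the same from both ends. For $W\subset\fS$ and a real function $f$, put
$$ \|f\|_W^2:=\sum_{\sigma\in W}\pi(\sigma)f(\sigma)^2,\qquad \cE_W(f):=\sum_{\{\sigma,\sigma^j\}\subset W}\pi(\sigma)p_{\sigma(j)}\big(f(\sigma)-f(\sigma^j)\big)^2, $$
each edge being counted once. We write $\cE$ for $\cE_\fS$. The next lemma is the usual variational formula for a resolvent.

\begin{Lemma}\label{lem:var}
Let $\sigma\in W\subset\fS$, and let $P_t^W$ be the transition function of the continuous-time chain on $W$ in which all jumps out of $W$ are suppressed. Then, for $s>0$,
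$$ \int_0^\infty e^{-st}P_t^W(\sigma,\sigma)\,{\rm d}t\ =\ \sup_{0<\|f\|_W<\infty}\frac{\pi(\sigma)f(\sigma)^2}{\cE_W(f)+s\|f\|_W^2}. $$
\end{Lemma}

\begin{proof}
The generator $L$ of this chain is bounded and self-adjoint on $\ell^2(W,\pi)$, and the denominator equals $\langle f,(s-L)f\rangle$. With $g:=(s-L)^{-1}\ind_{\{\sigma\}}$, the left-hand side is $g(\sigma)$, and $\pi(\sigma)f(\sigma)=\langle f,(s-L)g\rangle$. Now apply the Cauchy--Schwarz inequality to the form $\langle\cdot,(s-L)\cdot\rangle$. Equality holds for $f=g$.
\end{proof}

For completeness, we include a proof of the known criterion \eqref{posrec}.

\begin{Prop}\label{prop:pos}
The chain $(X_k)_{k\ge0}$ is positive recurrent if, and only if, \eqref{posrec} holds.
\end{Prop}

\begin{proof}
As $\pi$ is invariant, positive recurrence is equivalent to $\sup_nZ_n<\infty$. Counting only adjacent transpositions, we get $Z_n\ge\sum_{k<n}p_{k+1}/p_k$. Conversely, \eqref{posrec} implies $p_{n+1}<p_n=\min_{k\le n}p_k$ for all large $n$. For such $n$, placing item $n+1$ in front of exactly $d$ of the first $n$ items multiplies $\pi$ by at most $(p_{n+1}/p_n)^d$. Hence $Z_{n+1}\le Z_n/(1-p_{n+1}/p_n)$, and $(Z_n)_{n\ge1}$ is bounded.
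\end{proof}

\section{Results}\label{sec:results}

For $t>0$, define
\begin{equation}\label{H}
\nu(t)\ :=\ \min\{n\ge1:T_n\le1/t\}\qquad\text{and}\qquad H(t)\ :=\ \int_0^t\frac{{\rm d}u}{Z_{\nu(u)}}.
\end{equation}
One may think of $\nu(t)$ as the length of the part of the list which the requests have reached by time $t$.

\begin{Theorem}\label{main1}
There is an absolute constant $C$ such that
$$ C^{-1}H(N)\ \le\ \sum_{k=0}^{N-1}\Prob(X_k=\id)\ \le\ C\,H(N) $$
for all $N\in\N$ and all probability distributions $(p_n)_{n\ge1}$ with positive terms.
\end{Theorem}

\begin{Theorem}\label{main2}
For any probability distribution $(p_n)_{n\ge1}$ with positive terms, the chain $(X_k)_{k\ge0}$ is
\begin{description}
\item[(a)] null recurrent if \eqref{criterion} holds and \eqref{posrec} fails;
\item[(b)] transient if \eqref{criterion} fails.
\end{description}
In the remaining case it is positive recurrent.
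\end{Theorem}

\begin{Rem}\label{rem:MTF}
If $p_1\ge p_2\ge\ldots$, then recurrence of the move-to-front rule implies recurrence of the transposition rule. To see this, let $(b_1,\ldots,b_{n-i})$ be an arrangement of $i+1,\ldots,n$. Inserting $i$ directly behind $b_l$ multiplies the last product in \eqref{pi} by $\prod_{k\le l}(p_{b_k}/p_i)\le p_{b_l}/p_i$. The sum of these factors over all places for $i$ is therefore at most $1+T_i/p_i=T_{i-1}/p_i$. Hence $Z_n\le\prod_{i<n}(T_{i-1}/p_i)$, so that the series \eqref{criterion} dominates the series \eqref{MTF} term by term. The next theorem shows that the converse implication is false.
\end{Rem}

For geometric weights $p_n=(1-q)q^{n-1}$, $0<q<1$, the permanent $Z_n$ becomes
$$ Z_n(q)\ :=\ \sum_{\sigma\in\fS_n}q^{\frac12\sum_i(\sigma(i)-i)^2}. $$

\begin{Theorem}\label{main3}
The limit $\Lambda(q):=\lim_{n\to\infty}Z_n(q)^{1/n}$ exists, and the equation $q\Lambda(q)=1$ has a unique solution $q_c\in(0,1)$. It satisfies $0.56<q_c<0.62$. Moreover:
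\begin{description}
\item[(a)] For $p_n=(1-q)q^{n-1}$, the chain is null recurrent if $q\le q_c$ and transient if $q>q_c$. As $N\to\infty$, the exact order of $U_N$ is $N^{1-\log\Lambda(q)/\log(1/q)}$ if $q<q_c$, and $\log N$ if $q=q_c$.
\item[(b)] For general weights, the chain is recurrent if $\limsup_{n}p_{n+1}/p_n<q_c$ and transient if $\liminf_{n}p_{n+1}/p_n>q_c$.
\end{description}
\end{Theorem}

\begin{Rem}\label{rem:GZ}
Consider a list of $n$ items with weights $w_1\le\ldots\le w_n$. By a comparison of rates, \cite[Theorem 1.1]{GZ} bounds its relaxation time by $Cn^2/w_2$. A factor which grows with $n$ cannot be afforded in Theorem \ref{main2}. Proposition \ref{prop:gap} gives instead the bound $25\max_{j\ge2}j^6/w_j$, which for geometric weights is of order $1/w_2$ uniformly in $n$.
\end{Rem}

\section{Finite lists: Two projection lemmata and a Poincar\'e inequality}\label{sec:finite}

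Fix an interval of $n\ge2$ positive integers, and let $\Omega$ be the set of lists which fix all points outside it. Let $w_1\le\ldots\le w_n$ be the weights of the $n$ items in increasing order. Put $\mu:=\pi(\cdot)/\pi(\Omega)$ and $\cD:=\cE_\Omega/\pi(\Omega)$. In this section, norms, inner products and variances refer to $L^2(\Omega,\mu)$.

We count the $n$ positions from the back, so that the last one has \emph{depth} $1$. For $1\le d<n$, the set $\Omega$ splits into pairs of lists which differ by an exchange at depths $d$ and $d+1$. Let $F_df$ be $f$ minus its $\mu$-average over the pair, and let $\alpha_d(\sigma)$ be the sum of the weights of the two items at these depths. Then $F_d$ is an orthogonal projection, $\alpha_d$ is constant on each pair, and a computation on two points gives
\begin{equation}\label{DF}
\cD(f)\ =\ \sum_{d=1}^{n-1}\int\alpha_d\,(F_df)^2\,{\rm d}\mu.
\end{equation}

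The first lemma is the version for the $F_d$ of estimates for the complementary projections due to Fill \cite{Fill} and Greaves and Zhu \cite[Section 2]{GZ}. We give a direct proof.

\begin{Lemma}\label{lem:angle}
For every $f$, we have $\langle F_df,F_{d'}f\rangle\ge0$ if $|d-d'|\ge2$, and
$$ \langle F_df,F_{d+1}f\rangle\ \ge\ -\tfrac12\|F_df\|\,\|F_{d+1}f\|. $$
\end{Lemma}

\begin{proof}
If $|d-d'|\ge2$, the two projections commute, and the inner product equals $\|F_dF_{d'}f\|^2$.

For the second assertion, condition on the items at all depths other than $d,d+1,d+2$. By the Cauchy--Schwarz inequality, it is enough to treat each conditional law, so we may assume $n=3$ and $d=1$. The function $\chi(\sigma):=\operatorname{sgn}(\sigma)/\mu(\sigma)$ has mean zero on every pair and thus lies in the ranges of both $F_1$ and $F_2$. Let $g_c$ be the normalized restriction of $\chi$ to the two orders ending with item $c$, and $g_a'$ its normalized restriction to the two orders beginning with item $a$. These functions form orthonormal bases of the ranges of $F_2$ and $F_1$, respectively.

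The $3\times3$ matrix $(\langle g_c,g_a'\rangle)_{c,a}$ has zero diagonal. If $a,b,c$ are distinct, the supports of $g_c$ and $g_a'$ meet only in the order $(a,b,c)$, and
$$ \langle g_c,g_a'\rangle\ =\ \Big(\frac{p_b}{p_a+p_b}\cdot\frac{p_c}{p_b+p_c}\Big)^{1/2}. $$
It follows that the matrix has determinant $2\kappa$ and that the squares of its entries sum to $1+4\kappa$, where
$$ \kappa\ :=\ \frac{p_ap_bp_c}{(p_a+p_b)(p_b+p_c)(p_a+p_c)}\ \le\ \frac18. $$
One singular value equals $1$ and belongs to $\chi$. The squares of the other two have sum $4\kappa$ and product $4\kappa^2$, so both equal $2\kappa\le1/4$.

Now write $F_1f=f_0+f_1$ and $F_2f=f_0+f_2$, where $f_0$ is the projection of $f$ onto the span of $\chi$. Then
$$ \langle F_1f,F_2f\rangle\ =\ \|f_0\|^2+\langle f_1,f_2\rangle\ \ge\ -\tfrac12\|f_1\|\,\|f_2\|\ \ge\ -\tfrac12\|F_1f\|\,\|F_2f\|.\qedhere $$
\end{proof}

As in \cite{GZ}, we now expand the square of a sum of projections. We give them unequal coefficients, so that Hardy's inequality removes the dependence on $n$.

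\begin{Lemma}\label{lem:Hardy}
For every $f$, we have $\Var f\le8\sum_{d=1}^{n-1}d^2\|F_df\|^2$.
\end{Lemma}

\begin{proof}
Let $S:=\sum_{d=1}^{n-1}d^2F_d$. Put $u_d:=d^2\|F_df\|$ for $1\le d<n$ and $u_d:=0$ otherwise. Lemma \ref{lem:angle} and the discrete Hardy inequality $\sum_{d\ge1}(u_d/d)^2\le4\sum_{d\ge1}(u_d-u_{d-1})^2$ give
$$ \|Sf\|^2\ \ge\ \sum_{d\ge1}u_d^2-\sum_{d\ge1}u_du_{d+1}\ =\ \frac12\sum_{d\ge1}(u_d-u_{d-1})^2\ \ge\ \frac18\sum_{d\ge1}\frac{u_d^2}{d^2}\ =\ \frac18\langle f,Sf\rangle. $$
So every nonzero eigenvalue of the nonnegative operator $S$ is at least $1/8$. Its kernel consists of the constants, and the claim follows.
\end{proof}

\begin{Prop}\label{prop:gap}
Let $\tau:=\max_{2\le j\le n}j^6/w_j$. Then $\Var f\le25\,\tau\,\cD(f)$ for every $f$.
\end{Prop}

\begin{proof}
Assume that $f$ has mean zero, and put $B_d:=\{\alpha_d<d^2/\tau\}$. This set is a union of pairs for $F_d$, and $B_1$ is empty. By Lemma \ref{lem:Hardy} and \eqref{DF},
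\begin{equation}\label{gap1}
\|f\|^2\ \le\ 8\tau\cD(f)+8\sum_{d=2}^{n-1}d^2\int_{B_d}f^2\,{\rm d}\mu.
\end{equation}

Fix $d\ge2$ and $\sigma\in B_d$. Let $g$ be the heaviest of the items at depths $1,\ldots,d+1$, ties being broken by label. Then $p_g\ge w_{d+1}\ge d^6/\tau$, so $g$ has some depth $h<d$. Move $g$ forward, one position at a time, until it has depth $d+1$. This defines a path $\gamma_\sigma$ with at most $d$ edges from $\sigma$ to a list $\sigma'$.

Since $g$ overtakes no heavier item, $\mu$ does not decrease along the path. Every edge $\mathbf e$ of $\gamma_\sigma$ therefore has normalized conductance $c(\mathbf e)\ge\mu(\sigma)d^6/\tau$. The weights of the last two items overtaken have sum less than $d^2/\tau$, hence product less than $d^4/(4\tau^2)$. Thus $\mu(\sigma')\ge4d^8\mu(\sigma)$. With $\nabla_{\mathbf e}f$ denoting the increment of $f$ along $\mathbf e$, we obtain
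\begin{align*}
\mu(\sigma)f(\sigma)^2\ &\le\ 2\mu(\sigma)f(\sigma')^2+2d\,\mu(\sigma)\sum_{\mathbf e\in\gamma_\sigma}(\nabla_{\mathbf e}f)^2\\
&\le\ \frac{\mu(\sigma')f(\sigma')^2}{2d^8}+\frac{2\tau}{d^5}\sum_{\mathbf e\in\gamma_\sigma}c(\mathbf e)(\nabla_{\mathbf e}f)^2.
\end{align*}

The set of items at depths $1,\ldots,d+1$ does not change along the path. Hence any vertex of $\gamma_\sigma$ determines $g$ and, together with $h$, determines $\sigma$. So each endpoint $\sigma'$ and each edge occurs for at most $d$ lists $\sigma\in B_d$, and
$$ \int_{B_d}f^2\,{\rm d}\mu\ \le\ \frac{\|f\|^2}{2d^7}+\frac{2\tau}{d^4}\,\cD(f). $$
Insert this in \eqref{gap1}. As $4\sum_{d\ge2}d^{-5}<1/5$ and $16\sum_{d\ge2}d^{-2}<12$, we arrive at $\|f\|^2\le20\tau\cD(f)+\|f\|^2/5$.
\end{proof}

\section{Ladder epochs and an expansion estimate}\label{sec:ladder}

We now exhaust $\fS$ by finite sets $W_0\subset W_1\subset\ldots$ which follow the order of the weights rather than that of the labels. Enumerate the items $2,3,\ldots$ as $j_1,j_2,\ldots$ in such a way that $r_l:=p_{j_l}$ is nonincreasing, and put $R_K:=\sum_{l>K}r_l$. Let $K_0:=0$ and, recursively for $i\ge0$,
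$$ Q_i:=R_{K_i},\qquad m_i:=\min\Big\{m\ge1:R_{K_i+m}\le\frac{Q_i}2\Big(1+\frac1{m+1}\Big)\Big\},\qquad K_{i+1}:=K_i+m_i. $$
Each $m_i$ is finite because $R_K\to0$. It is the first weak descending ladder epoch of the sequence $R_{K_i+m}-Q_i/(2m+2)$, $m\ge0$. Cutting at ladder epochs in order to control every final portion of a block is a familiar device; see \cite[Lemma 4.4]{ABI} for its use in another recurrence problem. Here it yields
\begin{align}
Q_{i+1}\ &\le\ \tfrac34\,Q_i,\label{L1}\\
R_{K_i+l}-R_{K_{i+1}}\ &\ge\ \frac{Q_i}2\Big(\frac1{l+1}-\frac1{m_i+1}\Big)\quad\text{for }0\le l<m_i,\label{L2}\\
r_{K_{i+1}}\ &\ge\ \frac{Q_i}{4m_i^2},\label{L3}
\end{align}
where \eqref{L3} follows from \eqref{L2} with $l=m_i-1$.

Put $A_i:=\{1,j_1,\ldots,j_{K_i}\}$. The items outside $A_i$ have total weight $Q_i$, and none of them is heavier than any item of $A_i\setminus\{1\}$. The maximal intervals of integers contained in $A_i$ are called its \emph{runs}, and $\rho_i\ge1$ denotes their number.

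Next, cut $\N$ between $j-1$ and $j$ for every $j\notin A_i$. The resulting intervals are the \emph{segments} at stage $i$. The first run is a segment. Every other run forms a segment together with the integer just before it, which we call its \emph{predecessor}. All remaining segments are singletons. Define
$$ W_i\ :=\ \{\sigma\in\fS:\sigma\text{ maps each segment at stage $i$ onto itself}\}\qquad\text{and}\qquad V_i:=\pi(W_i). $$
The sets $W_i$ are finite and increasing, and $W_0=\{\id\}$. By \eqref{pi}, the restriction of $\pi$ to $W_i$ is a product over the segments. A property is said to hold \emph{on half of $W_i$} if it holds on a subset of $W_i$ with $\pi$-measure at least $V_i/2$.

\begin{Lemma}\label{lem:half}
For $i\ge1$, let $\tau_i:=\max_{1\le l\le K_i}(K_i-l+2)^6/r_l$. If $f$ vanishes on half of $W_i$, then $\|f\|_{W_i}^2\le50\,\tau_i\,\cE_{W_i}(f)$.
\end{Lemma}

\begin{proof}
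All items of a segment except its first belong to $\{j_1,\ldots,j_{K_i}\}$. For $j\ge2$, the $j$th smallest weight in the segment is therefore at least $r_{K_i-j+2}$. By Proposition \ref{prop:gap}, each segment satisfies the Poincar\'e inequality with constant $25\tau_i$. The same is then true for the product chain on $W_i$, since the spectral gap of a product is the smallest gap of its factors. Finally, if $f$ vanishes with probability at least $1/2$, then its second moment is at most twice its variance by the Cauchy--Schwarz inequality.
\end{proof}

Lemma \ref{lem:half} involves the individual weights $r_l$, which may be much smaller than $Q_i$. To pass from $W_i$ to $W_{i+1}$ in a time of order $1/Q_i$, we will use many exchanges in parallel. Their joint effect is measured by the function $\Psi_i$ in the following lemma. Put
$$ J_i:=A_{i+1}\setminus A_i,\qquad J_i^\circ:=\{j\in J_i:j-1\notin A_i\},\qquad\psi_j(t):=\frac{tp_j}{1+tp_{j-1}+tp_j}. $$

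\begin{Lemma}\label{lem:Psi}
There is an absolute constant $c_0\in(0,1]$ such that, for all $i\ge0$ and $t>0$,
$$ \Psi_i(t)\ :=\ \sum_{j\in J_i^\circ}\psi_j(t)\ \ge\ c_0\min(tQ_i,m_i^2)^{1/3}-\rho_i. $$
\end{Lemma}

\begin{proof}
We omit the index $i$ and put $x:=tQ$ and $y_j:=tp_j$. The claim is trivial for $x<1$, and $\Psi$ is nondecreasing. So we may assume $1\le x\le m^2$. Note that $|J\setminus J^\circ|\le\rho$ and that $J$ consists of $m$ heaviest items outside $A$. Let $B:=\{j\in J:y_j>1\}$ and $l:=|B|$.

\emph{Case 1: $l+1<\sqrt x/4$.} Then $l<m$, whence $y_j\le1$ for all $j\notin A\cup B$. If $j\in J\setminus B$ and $j-1\notin A\cup B$, we thus have $\psi_j(t)\ge y_j/3$. There are at most $\rho+l$ other elements $j$ of $J\setminus B$, and they satisfy $y_j\le1$. By \eqref{L2},
$$ \sum_{j\in J\setminus B}y_j\ \ge\ \frac x2\Big(\frac4{\sqrt x}-\frac1{\sqrt x}\Big)\ =\ \frac32\sqrt x. $$
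Hence $\Psi(t)\ge\frac13(\frac32\sqrt x-l-\rho)\ge\frac13(\sqrt x-\rho)$.

\emph{Case 2: $l+1\ge\sqrt x/4$.} Call $j\in B$ \emph{steep} if $j-1\notin A$ and $y_{j-1}>2y_j$. In that event $j-1\in B$. Since $1<y_j\le x$ on $B$, at most $\log_2x$ consecutive integers can be steep, and every maximal string of them is preceded by an element of $B$ which is not steep. So at least $l/(1+\log_2x)$ elements of $B$ are not steep. All but at most $\rho$ of these lie in $J^\circ$ and then satisfy $\psi_j(t)\ge y_j/(1+3y_j)\ge1/4$.

As $\rho\ge1$, both cases lead to
$$ \Psi(t)\ \ge\ \frac{\sqrt x}{16(1+\log_2x)}-\rho, $$
which implies the claim.
\end{proof}

In what follows, $\varepsilon_i:=\exp(-c_0m_i^{2/3}/8)$.

\begin{Prop}\label{prop:expand}
For all $i\ge0$, $s>0$ and $f$,
\begin{equation}\label{expand}
\|f\|_{W_i}^2\ \le\ Ce^{\rho_i/8}\Big(\frac1{Q_i}+\frac{\varepsilon_i}s\Big)\Big(\cE_{W_{i+1}}(f)+s\|f\|_{W_{i+1}}^2\Big).
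\end{equation}
In particular,
\begin{equation}\label{volume}
V_i\ \le\ Ce^{\rho_i/8}\,\varepsilon_i\,V_{i+1}.
\end{equation}
\end{Prop}

\begin{proof}
Let $M\subset J_i^\circ$ contain no two consecutive integers. For $\sigma\in W_i$ and $\omega\subset M$, let $\sigma^\omega\in W_{i+1}$ be obtained from $\sigma$ by exchanging positions $j-1$ and $j$ for every $j\in\omega$. For $j\in M$, the list $\sigma^\omega$ maps $\{1,\ldots,j-1\}$ onto itself if, and only if, $j\notin\omega$. Hence $\sigma^\omega$ determines $\omega$ and $\sigma$, and the cubes $\Omega_\sigma:=\{\sigma^\omega:\omega\subset M\}$, $\sigma\in W_i$, are disjoint subsets of $W_{i+1}$.

Let $\sigma\in W_i$ and $j\in M$. Since neither $j-1$ nor $j$ lies in $A_i$, the singleton $\{j-1\}$ is a segment, and $\sigma(j-1)=j-1$. The item $\sigma(j)$ belongs to the segment beginning at $j$, so that $p_{\sigma(j)}\ge p_j$. The chain on $\Omega_\sigma$ consists of independent two-state chains indexed by $j\in M$. The $j$th of them leaves its initial state at rate $b=p_{\sigma(j)}$ and returns at rate $a=p_{j-1}$. By $(1-e^{-z})/z\ge1/(1+z)$, it is in its initial state at time $t$ with probability
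$$ 1-\frac b{a+b}\big(1-e^{-(a+b)t}\big)\ \le\ 1-\frac{tb}{1+ta+tb}\ \le\ 1-\psi_j(t). $$
Applying Lemma \ref{lem:var} to each cube and summing over $\sigma\in W_i$, we find
\begin{equation}\label{cube}
\|f\|_{W_i}^2\ \le\ \Big(\cE_{W_{i+1}}(f)+s\|f\|_{W_{i+1}}^2\Big)\int_0^\infty e^{-st}\prod_{j\in M}\big(1-\psi_j(t)\big)\,{\rm d}t.
\end{equation}

Now take independent fair bits $\eta_1,\eta_2,\ldots$ and $M:=\{j\in J_i^\circ:\eta_{j-1}=0,\ \eta_j=1\}$. The events $\{j\in M\}$, $j\in J_i^\circ$, have probability $1/4$, and those with $j$ of a given parity are independent. For each $t$, one parity contributes at least half of $\Psi_i(t)$. Dropping the factors of the other parity and using Lemma \ref{lem:Psi}, we get
$$ \Erw\prod_{j\in M}\big(1-\psi_j(t)\big)\ \le\ e^{-\Psi_i(t)/8}\ \le\ e^{\rho_i/8}\Big(e^{-c_0(tQ_i)^{1/3}/8}+\varepsilon_i\Big). $$
Thus \eqref{expand} follows by taking expectations in \eqref{cube}. For \eqref{volume}, take $f\equiv1$ and let $s\downarrow0$.
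\end{proof}

Choose $s=1/\tau_{i+1}$ in \eqref{expand} and apply Lemma \ref{lem:half}. This shows that
\begin{equation}\label{step}
\|f\|_{W_i}^2\ \le\ C\,V_i\,\Gamma_i\,\cE(f)\quad\text{whenever $f$ vanishes on half of }W_{i+1},
\end{equation}
where
$$ \Gamma_i\ :=\ \frac{e^{\rho_i/8}}{V_i}\Big(\frac1{Q_i}+\varepsilon_i\tau_{i+1}\Big). $$
The number $\Gamma_i$ plays the role of a resistance between stages $i$ and $i+1$.

\section{Summation lemmata}\label{sec:sum}

We must compare the sum of the $\Gamma_i$ with the function $H$ in \eqref{H}. This is done in two steps by way of
$$ b_i\ :=\ \frac{e^{\rho_i/4}}{Q_iV_i}. $$
In the first step, a long block makes the subsequent $\tau_i$ large, but by \eqref{volume} it makes the subsequent $V_i$ much larger.

\begin{Lemma}\label{lem:sum1}
For all $I\ge0$, we have $\sum_{i<I}\Gamma_i\le C\sum_{i<I}b_i$.
\end{Lemma}

\begin{proof}
Let $k\le i$ and $K_k<l\le K_{k+1}$. Choose $h\in\{k,\ldots,i\}$ with $m_h$ maximal. Then $K_{i+1}-l+2\le2(i-k+1)m_h$, and $r_l\ge Q_k/(4m_h^2)$ by \eqref{L3}. Moreover, $i-k+1\le(i-h+1)(h-k+1)$, and $1/Q_k\le(3/4)^{h-k}/Q_h$ by \eqref{L1}. As $(h-k+1)^6(3/4)^{h-k}$ is bounded, it follows that
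$$ \tau_{i+1}\ \le\ C\sum_{h=0}^i(i-h+1)^6\,\frac{m_h^8}{Q_h}. $$
Using $\varepsilon_im_i^8\le C$ for $h=i$ and $\varepsilon_i\le1$ for $h<i$, we obtain
$$ \Gamma_i\ \le\ Cb_i+C\sum_{h<i}(i-h+1)^6\,m_h^8\,\frac{e^{\rho_i/8}}{Q_hV_i}. $$
For $h<i$ we have $V_i\ge V_{h+1}$. Hence, by \eqref{L1} and \eqref{volume},
$$ \Big(\frac{e^{\rho_i/8}}{Q_hV_i}\Big)^2\ =\ b_i\cdot\frac{Q_i}{Q_h}\cdot\frac1{Q_hV_i}\ \le\ C\,(3/4)^{i-h}\,\varepsilon_h\,b_i\,b_h. $$
Since $m_h^8\varepsilon_h^{1/2}\le C$, this gives
$$ \Gamma_i\ \le\ Cb_i+C\sum_{h<i}(i-h+1)^6(3/4)^{(i-h)/2}(b_i+b_h), $$
and it remains to sum over $i<I$.
\end{proof}

The second step takes us back from the order of the weights to the order of the labels. It is immediate for nonincreasing weights, because then one can take $A_i=\{1,\ldots,K_i+1\}$. In general, every further run of $A_i$ stands behind a light item, and overtaking this item adds enough volume.

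Let $\{1,\ldots,n_i\}$ be the first run of $A_i$, and write $V_i=Z_{n_i}Y_i$. Thus $Y_i$ is the contribution of the other $\rho_i-1$ runs. Select $v\ge1$ of these runs, let $u$ be the largest weight of their predecessors, and let $d_1<\ldots<d_k$ be any items of the selected runs. Then $u\le Q_i$ and $u\le p_{d_h}$ for all $h$, and we claim that
\begin{equation}\label{Y}
Y_i\ \ge\ 2^{\rho_i-1-v}\Big(1+\sum_{l=1}^k\prod_{h=1}^l\frac{p_{d_h}}u\Big).
\end{equation}
Indeed, for each $l$ consider the list obtained from $\id$ by letting every item $j\le d_l$ of the selected runs overtake the predecessor of its run. Each overtaking contributes a factor at least $p_j/u\ge1$ to \eqref{pi}. These $k$ lists and $\id$ account for the bracket. Each unselected run contributes a factor at least $2$, as its first item may or may not overtake the predecessor.

The items of all runs but the first have total weight $T_{n_i}-Q_i$. Selecting one run, or all runs and all their items, we infer from \eqref{Y} that
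\begin{equation}\label{Y2}
Y_i\ \ge\ 2^{\rho_i-1}\qquad\text{and}\qquad Y_i\ \ge\ \frac{T_{n_i}}{Q_i}\ \ge\ 1.
\end{equation}
Both statements are trivially true if $\rho_i=1$.

\begin{Lemma}\label{lem:sum2}
Let $s>0$ and $I:=\min\{i\ge0:Q_i\le s\}$. Then
$$ \frac1{sV_I}\ \le\ H(1/s)\qquad\text{and}\qquad\sum_{i<I}b_i\ \le\ C\,H(1/s). $$
\end{Lemma}

\begin{proof}
Put $n:=n_I$. Since $\nu(t)\le n$ for $t\le1/T_n$, we have $H(1/s)\ge1/(Z_n\max(s,T_n))$. By \eqref{Y2} and $Q_I\le s$, we also have $sV_I\ge Z_n\max(s,T_n)$. This proves the first inequality.

For the second, let $T\in\{1,\frac12,\frac14,\ldots\}$ and $\cI_T:=\{i\ge0:T/2<T_{n_i}\le T\}$. It suffices to show that
\begin{equation}\label{dyadic}
\sum_{i\in\cI_T}\frac{e^{\rho_i/4}}{Q_iY_i}\ \le\ \frac CT.
\end{equation}
Indeed, $n_i\ge\nu(1/T)$ for $i\in\cI_T$, so \eqref{dyadic} implies
$$ \sum_{i\in\cI_T}b_i\ \le\ \frac C{TZ_{\nu(1/T)}}\ \le\ 2C\int_{1/(2T)}^{1/T}\frac{{\rm d}t}{Z_{\nu(t)}}. $$
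If $\cI_T$ contains some $i<I$, then $T\ge T_{n_i}\ge Q_i>s$, and summation over these $T$ gives the assertion.

We turn to \eqref{dyadic}. By \eqref{L1}, at most five indices $i\in\cI_T$ satisfy $Q_i>T/4$, and by \eqref{Y2} each of them contributes at most $C/T$. Suppose that there are other indices in $\cI_T$, and let $i_0$ be the first. Put
$$ n^*\ :=\ \max\{n:T_n>T/2\}\qquad\text{and}\qquad D_0\ :=\ \{j\in A_{i_0}:j>n^*\}. $$
The total weight of $D_0$ is at least $T_{n^*}-Q_{i_0}\ge T/4$. Let $D:=D_0$ if $|D_0|\ge2$. If $D_0=\{j\}$, let $D:=\{j-1,j\}$; here $j\ge3$, because $j$ lies in $A_{i_0}$ but not in its first run. Put $y:=\min_{d\in D}p_d$. We will show that
\begin{equation}\label{twosided}
\frac1{Q_iY_i}\ \le\ \frac{C\rho_i\,2^{-\rho_i}}T\,\min\Big(\frac y{Q_i},\frac{Q_i}y\Big)\quad\text{for all }i\in\cI_T\text{ with }i\ge i_0.
\end{equation}
This implies \eqref{dyadic}, since $e^{1/4}<2$ and since, by \eqref{L1}, the minima sum to at most $8$.

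Fix such an $i$. Then $D_0\subset A_i$, and $D_0$ is disjoint from the first run of $A_i$ because $n_i\le n^*$.

\emph{Case 1: $D\not\subset A_i$.} Then $D_0=\{j\}$, and $j$ begins a run with predecessor $j-1$. Thus $y=p_{j-1}\le Q_i$, and \eqref{Y} gives $Y_i\ge2^{\rho_i-2}p_j/y\ge2^{\rho_i-4}T/y$. This proves \eqref{twosided}.

\emph{Case 2: $D\subset A_i$.} No element of $D$ lies in the first run; if $D_0=\{j\}$, this is because $j-1$ and $j$ belong to the same run. Select a run in which the elements of $D$ have total weight at least $T/(4\rho_i)$. If it contains only one element of $D$, select also a second run that meets $D$. Let $d_1<\ldots<d_k$ be the elements of $D$ in the selected runs. Then $k\ge2$ and $u\le\min(y,Q_i)$. In \eqref{Y}, the product with $l=2$ is at least $y(p_{d_1}+p_{d_2})/(2u^2)$, and each product with $l\ge3$ is at least $yp_{d_l}/u^2$. Therefore
$$ Y_i\ \ge\ 2^{\rho_i-3}\,\frac y{2u^2}\sum_{l=1}^kp_{d_l}\ \ge\ \frac{2^{\rho_i-6}\,y\,T}{\rho_i\min(y,Q_i)^2}, $$
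which again proves \eqref{twosided}.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{lem:UG}, it is enough to show that $e^{-2}H(1/s)\le G(s)\le C\,H(1/s)$ for all $s>0$.

\smallskip
(a) \emph{Lower bound.} The chain stays in $\fS_n$ until an item larger than $n$ is requested. By reversibility, $\pi(\id)=1$ and the Cauchy--Schwarz inequality,
$$ P_t(\id,\id)\ =\ \sum_{\sigma\in\fS}\frac{P_{t/2}(\id,\sigma)^2}{\pi(\sigma)}\ \ge\ \frac{P_{t/2}(\id,\fS_n)^2}{Z_n}\ \ge\ \frac{e^{-tT_n}}{Z_n}. $$
Take $n=\nu(t)$, multiply by $e^{-st}$ and integrate over $0<t\le1/s$.

\smallskip
(b) \emph{Upper bound.} In view of Lemma \ref{lem:var} and $\cE(|f|)\le\cE(f)$, we must prove that
\begin{equation}\label{goal}
f(\id)^2\ \le\ C\,H(1/s)\big(\cE(f)+s\|f\|_\fS^2\big)
\end{equation}
for all $f\ge0$ with $\|f\|_\fS<\infty$. We use Maz'ya's truncation method \cite{Mazya} to divide the energy of $f$ among the stages.

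Let $I$ be as in Lemma \ref{lem:sum2}. Let $\theta_i$ be a median of $f$ on $W_i$, so that each of $f\ge\theta_i$ and $f\le\theta_i$ holds on half of $W_i$. In particular, $\theta_0=f(\id)$. Put
$$ \lambda_i:=\min_{h\le i}\theta_h,\qquad\Delta_i:=\lambda_i-\lambda_{i+1},\qquad f_i:=\big(\min(f,\lambda_i)-\lambda_{i+1}\big)^+. $$
The intervals $(\lambda_{i+1},\lambda_i)$ are disjoint. Hence $\sum_i|f_i(\sigma)-f_i(\sigma')|\le|f(\sigma)-f(\sigma')|$ for all $\sigma,\sigma'$, and so $\sum_i\cE(f_i)\le\cE(f)$.

If $\Delta_i>0$, then $\lambda_{i+1}=\theta_{i+1}$, and $f_i$ vanishes on half of $W_{i+1}$. Since $\lambda_i\le\theta_i$, we also have $f_i=\Delta_i$ on half of $W_i$. Thus \eqref{step} gives
$$ \Delta_i^2\ \le\ \frac2{V_i}\|f_i\|_{W_i}^2\ \le\ C\,\Gamma_i\,\cE(f_i), $$
and the resulting bound is trivial if $\Delta_i=0$. Furthermore, $0\le\lambda_I\le\theta_I$ and $\theta_I^2\le2\|f\|_\fS^2/V_I$. Applying the Cauchy--Schwarz inequality to $f(\id)=\sum_{i<I}\Delta_i+\lambda_I$, we conclude that
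$$ f(\id)^2\ \le\ C\Big(\sum_{i<I}\Gamma_i+\frac1{sV_I}\Big)\big(\cE(f)+s\|f\|_\fS^2\big). $$
Now \eqref{goal} follows from Lemmata \ref{lem:sum1} and \ref{lem:sum2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We have $\nu(t)=1$ for $t\le1$, and $\nu(t)=n$ for $1/T_{n-1}<t\le1/T_n$, $n\ge1$. As $Z_1=1$, it follows that
$$ \lim_{t\to\infty}H(t)\ =\ 1+\sum_{n\ge1}\Big(\frac1{T_n}-\frac1{T_{n-1}}\Big)\frac1{Z_n}\ =\ 1+\sum_{n\ge1}\frac{p_n}{T_{n-1}T_nZ_n}. $$
By Theorem \ref{main1}, condition \eqref{criterion} is therefore equivalent to $\sum_{k\ge0}\Prob(X_k=\id)=\infty$, that is, to recurrence. Proposition \ref{prop:pos} separates the null recurrent case from the positive recurrent one.
\end{proof}

\section{On the critical ratio for geometric weights}\label{sec:geom}

It remains to evaluate the criterion in the setting of Theorem \ref{main3}. The critical case requires the growth of $Z_n(q)$ up to bounded factors.

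\begin{Lemma}\label{lem:Lambda}
Let $\varphi(q):=\prod_{k\ge1}(1-q^k)^{-1}$. The limit $\Lambda(q)$ exists, is continuous and nondecreasing on $(0,1)$, and satisfies
\begin{equation}\label{Zq}
\Lambda(q)^n/\varphi(q)\ \le\ Z_n(q)\ \le\ \Lambda(q)^n\quad\text{for all }n\ge1.
\end{equation}
\end{Lemma}

\begin{proof}
A list in $\fS_{n+m}$ is determined by the relative order of $1,\ldots,n$, the relative order of $n+1,\ldots,n+m$, and the way the two groups are interleaved. Each inversion between the groups contributes a factor at most $q$ to \eqref{pi}. The interleavings with $k$ such inversions correspond injectively to partitions of the integer $k$, whose generating function is $\varphi$. Hence
$$ Z_n(q)Z_m(q)\ \le\ Z_{n+m}(q)\ \le\ \varphi(q)Z_n(q)Z_m(q), $$
and Fekete's lemma gives the limit and \eqref{Zq}. By \eqref{Zq}, the continuous nondecreasing functions $Z_n(q)^{1/n}$ converge locally uniformly.
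\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma \ref{lem:Lambda}, the function $q\Lambda(q)$ is continuous and strictly increasing. Placing item $n+1$ in front of $d$ of the first $n$ items multiplies $\pi$ by at most $q^{1+\ldots+d}$. Thus $\Lambda(q)\le\sum_{d\ge0}q^{d(d+1)/2}$. At $q=0.56$ this sum is less than $1.77$, so that $q\Lambda(q)<1$.

In the other direction, consider the lists formed by consecutive blocks with patterns $1$, $21$, $231$, $312$ and $321$. These blocks contribute the factors $1,q,q^3,q^3,q^4$, respectively, and a list has at most one such decomposition. Hence, for $z>0$,
$$ \sum_{n\ge1}Z_n(q)z^n\ \ge\ \sum_{k\ge1}\big(z+qz^2+(2q^3+q^4)z^3\big)^k. $$
If $q\Lambda(q)\le1$, the left-hand side is finite for all $z<q$, which forces $q+q^3+2q^6+q^7\le1$. At $q=0.62$ this polynomial exceeds $1.007$. So $q_c$ exists, is unique, and lies in $(0.56,0.62)$.

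\smallskip
(a) Here $T_n=q^n$, so $\nu(t)=\lceil\log t/\log(1/q)\rceil$ for $t>1$. By \eqref{Zq}, the ratio $Z_{\nu(t)}/t^\beta$ is bounded away from $0$ and $\infty$ for $t\ge1$, where $\beta:=\log\Lambda(q)/\log(1/q)$. The sign of $\beta-1$ is that of $q-q_c$. Since \eqref{posrec} fails, the assertions follow from Theorem \ref{main1} and Proposition \ref{prop:pos}.

\smallskip
(b) Suppose that $\limsup_np_{n+1}/p_n<q_c$. Then $p_b/p_a\le q_c^{b-a}$ for all but finitely many pairs $a<b$. By \eqref{pi} and \eqref{Zq}, we get $Z_n=O(Z_n(q_c))=O(q_c^{-n})$. Also $T_n=O(q_c^n)$, and $p_n/T_{n-1}\ge1-q_c$ for large $n$. The terms in \eqref{criterion} are therefore bounded away from zero.

If $\liminf_np_{n+1}/p_n>q_c$, choose $q\in(q_c,1)$ and $n_0$ such that $p_{n+1}\ge qp_n$ for $n\ge n_0$. Then $Z_n\ge Z_{n-n_0}(q)$ and $T_n\ge p_{n_0}q^{n+1-n_0}$ for $n>n_0$. The $n$th term in \eqref{criterion} is at most $1/(T_nZ_n)=O((q\Lambda(q))^{-n})$, so the series converges. In both cases Theorem \ref{main2} applies.
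\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABI} G. Alsmeyer, D. Buraczewski and A. Iksanov. Null recurrence and transience of random difference equations in the contractive case. \emph{J. Appl. Probab.} 54 (2017).

\bibitem{BW} S. Brofferio and W. Woess. On transience of card shuffling. \emph{Proc. Amer. Math. Soc.} 129 (2001).

\bibitem{Coester} C. Coester. Transposition is nearly optimal for IID list update. arXiv:2603.10244 (2026).

\bibitem{Dies81} J.-E. Dies. R\'ecurrence positive des librairies mixtes. \emph{Z. Wahrsch. Verw. Gebiete} 58 (1981).

\bibitem{Dies83} J.-E. Dies. \emph{Cha\^{\i}nes de Markov sur les permutations}. Lecture Notes in Mathematics 1010, Springer, 1983.

\bibitem{Fill} J. A. Fill. An interesting spectral gap problem, from Jim Fill. Manuscript of 2003, arXiv:2508.12557.

\bibitem{GM} D. Gamarnik and P. Mom\v{c}ilovi\'c. A transposition rule analysis based on a particle process. \emph{J. Appl. Probab.} 42 (2005).

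\bibitem{GZ} G. Greaves and H. Zhu. Spectral gap of biased adjacent-transposition chains. arXiv:2603.26303 (2026).

\bibitem{Lawler} G. F. Lawler. Recurrence and transience for a card shuffling model. \emph{Combin. Probab. Comput.} 4 (1995).

\bibitem{Letac74} G. Letac. Transience and recurrence of an interesting Markov chain. \emph{J. Appl. Probab.} 11 (1974), 818--824.

\bibitem{Letac78} G. Letac. \emph{Cha\^{\i}nes de Markov sur les permutations}. Presses de l'Universit\'e de Montr\'eal, 1978.

\bibitem{Mazya} V. G. Maz'ya. \emph{Sobolev Spaces}. Springer, 1985.

\bibitem{McCabe} J. McCabe. On serial files with relocatable records. \emph{Operations Res.} 13 (1965).

\bibitem{Mizgerd} C. Mizgerd. Transposition achieves $\mathrm{OPT}+O(1)$ in polynomial time for IID list update. arXiv:2609.28397 (2026).

\bibitem{Rivest} R. Rivest. On self-organizing sequential search heuristics. \emph{Comm. ACM} 19 (1976).

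\end{thebibliography}

\end{document}
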